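\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue,linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}

\begin{document}
\title{Simple Path-Reporting Distance Oracles with Logarithmic Stretch,\\ Linear Size and Constant Query Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \textbf{path-reporting distance oracle} (\textbf{PRDO}) stores an undirected weighted $n$-vertex graph compactly, and answers a query $(u,v)$ with an approximately shortest $u-v$ path. For $k\leq\log n$, Elkin and Shabat \cite{ES23} obtained a PRDO with stretch $O(k)$, size $O(g\cdot n^{1+\frac1k})$ and query time $O(1+\log g)$, where $g=\left\lceil\frac{k\log\log n}{\log n}\right\rceil$. Their proof goes through hopsets and distance preservers. Chechik and Zhang \cite{CZ24}, building on Chechik's distance oracle, reduced the size to $O(n^{1+\frac1k})$, with query time $O(\log\log k)$.

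We give a short proof of a stronger asymptotic bound: stretch $O(k)$, size $O(n^{1+\frac1k})$ and query time $O(1)$. The proof uses random permutations, ball growing and minimum spanning trees. Its only black boxes are perfect hashing and lowest common ancestor queries. The main step replaces the graph by one with polylogarithmically fewer vertices, each of whose edges stands for a path that can be described in $O(1)$ words. In an appendix, the same idea yields the stretch-$(4+\epsilon)k$ oracle of \cite{ES23}, with a slightly smaller size.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $G=(V,E,w)$ be an undirected weighted graph on $n$ vertices. A \textbf{path-reporting distance oracle} (\textbf{PRDO}) with \textbf{stretch} $\alpha$ receives two vertices $u,v$ and outputs a $u-v$ path $P$ in $G$ with $w(P)\leq\alpha\cdot d_G(u,v)$. Its \textbf{size} is the number of words it occupies. It has \textbf{query time} $q$ if it answers within time $O(q+|P|)$, where $|P|$ counts the edges of $P$.

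Thorup and Zwick \cite{TZ01} achieved stretch $2k-1$ with size $O(kn^{1+\frac1k})$ and query time $O(k)$. The query time was lowered to $O(\log k)$ by Wulff-Nilsen \cite{WN13}, and recently to $O(\log\log k)$ by Chechik and Lifshitz \cite{CL26}. No choice of $k$ brings this size bound below $n\log n$. If only an estimate of the distance is required, then size $O(n^{1+\frac1k})$ and constant query time are possible, with stretch $O(k)$ \cite{MN06} and even $2k-1$ \cite{C15}.

The early PRDOs of size $o(n\log n)$ \cite{ENW16,EP16,NS24} had either polynomial query time or stretch polynomially larger than $\log n$. Elkin and Shabat overcame both drawbacks. Their main theorem \cite[Theorem 6]{ES23} provides, for every integer $k\in[3,\log n]$,
\begin{equation}\label{eq:ES}
\text{stretch }O(k),\quad\text{size }O(g\cdot n^{1+\frac1k}),\quad\text{query time }O(1+\log g),\qquad g=\left\lceil\frac{k\log\log n}{\log n}\right\rceil.
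\end{equation}
Their oracle is moreover an \textit{interactive spanner}: the size bound also applies to the union of all the reported paths. Chechik and Zhang \cite{CZ24} then obtained stretch $12k$, size $O(n^{1+\frac1k})$ and query time $O(\log\log k)$, by a construction based on the oracle of \cite{C15}.

\subsection{Our Results}

We prove that for every integer $k\in[1,\log n]$, every graph has an interactive spanner with
\[\text{stretch }O(k),\qquad\text{size }O(n^{1+\frac1k}),\qquad\text{query time }O(1)\]
(see Theorem \ref{thm:Main}). This implies (\ref{eq:ES}), as well as the stretch-$O(k\log k)$ oracle of \cite[Theorem 8]{ES23}. The bounds do not depend on the edge weights. To our knowledge, constant query time was not previously known for a PRDO of linear size and logarithmic stretch.

The constant in our stretch is much larger than the $12$ of \cite{CZ24}. A small constant is available at some cost in size and query time. In Appendix \ref{sec:AppendixA} we obtain stretch $(4+\epsilon)k$, size $O\left(\left\lceil\frac{k\log\log n}{\epsilon\log n}\right\rceil n^{1+\frac1k}\right)$ and query time $O(\log k)$. This is \cite[Theorem 5]{ES23} with a factor of $\log\log\log n$ removed from inside the ceiling. The proof of Theorem \ref{thm:Main} does not use the appendix. Table \ref{table:Results} compares the bounds.

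\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Stretch & Size$/n^{1+\frac1k}$ & Query Time & Paper\\ \hline
$2k-1$ & $k$ & $\log k$ & \cite{TZ01,WN13}\\ \hline
$2k-1$ & $k$ & $\log\log k$ & \cite{CL26}\\ \hline
$(4+\epsilon)k$ & $\left\lceil\frac{k\log\log n\cdot\log\log\log n}{\log n}\right\rceil$ & $\log k$ & \cite{ES23}\\ \hline
$O(k)$ & $g$ & $1+\log g$ & \cite{ES23}\\ \hline
$12k$ & $1$ & $\log\log k$ & \cite{CZ24}\\ \hline
\boldmath$O(k)$ & \boldmath$1$ & \boldmath$1$ & \textbf{Theorem \ref{thm:Main}}\\ \hline
\boldmath$(4+\epsilon)k$ & \boldmath$g$ & \boldmath$\log k$ & \textbf{Theorem \ref{thm:Four}}\\ \hline
\end{tabular}
\end{center}
\caption{PRDOs for weighted graphs. Here $g$ is as in (\ref{eq:ES}) and $\epsilon$ is a constant. Sizes and query times are given up to constant factors.}\label{table:Results}
\end{table}

We bypass the distance preservers of \cite{ES23} and do not reprove them. Nor do we recover the constants in all of that paper's other trade-offs, or optimize the construction time.

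\subsection{Related Work}

Elkin, Neiman and Wulff-Nilsen \cite{ENW16} used sparse covers to build small PRDOs with polynomial stretch. Neiman and Shabat \cite{NS24} contract clusters and run an existing PRDO on the contracted graph. With the stretch-friendly partitions used for this purpose in \cite{ES23}, dividing the number of vertices by $b$ multiplies the stretch by $O(b)$. We also run a PRDO on a smaller graph, but lose only $O(\log b)$.

Recently, Elkin and Shabat \cite{ES26} constructed spanning tree covers with stretch $(2+\epsilon)k$, and applied tree covers to PRDOs. For general graphs, these covers consist of $n^{\frac1k}\cdot\mathrm{polylog}(n)$ spanning trees.

\section{A Technical Overview}

\subsection{PRDOs without Preservers}

It is not hard to get stretch $O(k)$ and constant query time with an extra factor of $\log^2n$ in the size (Lemma \ref{lemma:Basic}). Consider the case $k=\log n$. On a set $A$ of $n/\log^3n$ vertices this factor is affordable, and size $O(n)$ even buys stretch $O(\log n/\log\log n)$. We may therefore lose $O(\log\log n)$ in passing from $V$ to $A$. This division of the stretch is due to \cite{ES23}.

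In \cite{ES23}, the oracle for $A$ is built on the complete graph over $A$. It may use arbitrary pairs as edges, and these pairs must afterwards be realized by paths in $G$. That task calls for a distance preserver, and hence for the hopset analysis, the count of branching events and the pairwise oracle of \cite{EP16}.

We decide in advance which paths are cheap to store, and offer the oracle for $A$ only those. Let $R(x)=d_G(x,A)$. We choose $A$ so that only polylogarithmically many vertices are within distance $R(x)/2$ of $x$. Ball growing in this range stops within $h=O(\log\log n)$ steps. It produces trees of total size $O(n)$, such that the ball of radius $R(x)/8h$ around each $x$ lies in a tree of diameter $O(R(x))$. A path can now be followed from each such ball to the next, visiting $A$ in between. Every step costs $O(h)$ times the progress it makes. It consists of three tree paths and one edge, so it fits in $O(1)$ words.

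The only queries left have both vertices in one tree. Each tree has polylogarithmically many vertices, so a crude linear-size oracle on those vertices is enough. We get this crude oracle by running the same construction once more, starting from minimum spanning trees.

\subsection{Sources of the Ingredients}

Lemma \ref{lemma:Basic} follows the Ramsey approach of Mendel and Naor \cite{MN06}. It uses the partitions of \cite{CKR04,FRT04}, represented by Cohen's least-element lists \cite{C97}. Blelloch, Gu and Sun \cite{BGS17} showed that one permutation suffices for all scales of a Ramsey partition. We give a direct proof, and store the paths as Thorup and Zwick \cite{TZ01} store their clusters.

Lemma \ref{lemma:Cover} is classical ball growing \cite{A85,AP90}. Working at the scale of a bounded number of nearest neighbors is in the spirit of the local embeddings of Abraham, Bartal and Neiman \cite{ABN15}.

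Our graph on $A$ is a variant of the \textit{subemulator} of Andoni, Stein and Zhong \cite{ASZ20}, and Lemma \ref{lemma:Distortion} adapts their way of cutting a shortest path. They use entire nearest-neighbor balls, whose total size is too large for us. Our contribution is to shrink these balls until a sparse cover holds all of them, and to observe that the resulting subemulator can replace the distance preserver.

\subsection{Organization}

Section \ref{sec:Prelim} fixes notation. Sections \ref{sec:Basic} and \ref{sec:Cover} provide the basic oracle and the cover, and Section \ref{sec:PRDO} combines them. Appendix \ref{sec:AppendixA} treats stretch $(4+\epsilon)k$.

\section{Preliminaries}\label{sec:Prelim}

Logarithms are to base $2$. We write $d=d_G$ and $B(x,r)=\{y\in V\mid d(x,y)\leq r\}$. As in \cite{ES23}, a reported path may repeat vertices. A word holds a vertex name, a pointer or a weight.

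All graphs are assumed to be connected, with positive weights. Otherwise, replace zero weights by tiny positive ones and join the components by very heavy edges. Pairs at distance $0$ then still receive paths of original weight $0$, pairs in one component never receive a new edge, and the stretch changes by a factor arbitrarily close to $1$.

\begin{definition}[Interactive Spanner \cite{ES23}]
An \textbf{interactive $\alpha$-spanner} of $G$ consists of a PRDO with stretch $\alpha$ and a set $S\subseteq E$ containing every path that it reports. Its size is the larger of $|S|$ and the size of the PRDO.
\end{definition}

We use two standard data structures, both with linear size and constant worst-case query time: static hash tables \cite{FKS84}, and lowest common ancestors in a rooted tree \cite{HT84}.

To \textbf{store} a rooted tree $T\subseteq G$ means to keep the parent edge and the hop-depth of each of its vertices in a hash table. This takes $O(|V(T)|)$ words and lets us test membership in constant time. The tree path $T[x,y]$ can then be reported in time $O(1+|T[x,y]|)$, by repeatedly moving the deeper endpoint to its parent.

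\begin{fact}\label{fact:MST}
Every $n$-vertex graph has an interactive $n$-spanner with size $O(n)$ and query time $O(1)$.
\end{fact}

\begin{proof}
Store a minimum spanning tree $T$. If $e\in T[u,v]$, then a shortest $u-v$ path has an edge between the two components of $T-e$. By minimality, that edge is at least as heavy as $e$. Thus each of the fewer than $n$ edges of $T[u,v]$ weighs at most $d(u,v)$.
\end{proof}

\section{An Interactive Spanner with Polylogarithmic Overhead}\label{sec:Basic}

\begin{lemma}\label{lemma:Basic}
For every integer $k\geq1$, every graph on $n\geq2$ vertices has an interactive $16k$-spanner with size $O(n^{1+\frac1k}\log^2n)$ and query time $O(1)$.
\end{lemma}

\begin{proof}
A \textit{trial} consists of a uniformly random ordering of $V$ and an independent uniform $s\in\{0,\dots,k-1\}$. Let $c(v,r)$ be the earliest vertex of $B(v,r)$, and let $L(v)=\{c(v,r)\mid r\geq0\}$. For $j\in\mathbb{Z}$, put
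\[\delta_j=\frac{2^j}{2k}~,\qquad r_j=2^j+(2s+1)\delta_j~,\qquad\text{and let}\quad I_s=\bigcup_{j\in\mathbb{Z}}(r_j-\delta_j,\;r_j+\delta_j]~.\]
The sets $I_0,\dots,I_{k-1}$ partition $(0,\infty)$. Call $u$ \textbf{padded} if no $z\in L(u)$ has $d(u,z)\in I_s$.

\medskip\noindent\textbf{Probability of padding.}
List the vertices as $u=v_1,v_2,\dots,v_n$ by non-decreasing distance from $u$. If $v_i\in L(u)$, then $v_i$ is the earliest of $v_1,\dots,v_i$. The latter event has probability $1/i$, whatever the relative order of $v_1,\dots,v_{i-1}$ is. So these events are independent, and $\mathbb{E}|L(u)|\leq1+\ln n$. By the AM--GM inequality,
\[\Pr[u\text{ is padded}]\;\geq\;\frac1k\sum_{s=0}^{k-1}\;\prod_{i:\,d(u,v_i)\in I_s}\left(1-\frac1i\right)\;\geq\;\left(\prod_{i=2}^n\left(1-\frac1i\right)\right)^{\frac1k}=n^{-\frac1k}~.\]

\noindent\textbf{What a trial stores.}
If $z\in L(v)$ and $x$ is on a shortest $v-z$ path, then $B(x,d(x,z))\subseteq B(v,d(v,z))$, so $z\in L(x)$. Hence $\{v\mid z\in L(v)\}$ spans a subtree $T_z$ of a shortest-path tree rooted at $z$. Store all the trees $T_z$. They have $\sum_v|L(v)|$ vertices in total.

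Fix an integer $J$ such that $\delta_J$ exceeds the diameter and $r_{-J}$ is smaller than every edge weight. Give each vertex $v$ the string
\[c(v,r_J),\;c(v,r_{J-1}),\;\dots,\;c(v,r_{-J})~.\]
All the strings start with the same letter, and the string of $v$ ends with $v$. Their trie, with non-branching paths contracted, has $n$ leaves and $O(n)$ nodes. Keep this tree, recording at each branching node only the last letter of its prefix. One lowest common ancestor query then finds the last letter of the longest common prefix of two strings. The expected size of a trial is $O(n\log n)$.

\medskip\noindent\textbf{The oracle.}
Run $\lceil n^{\frac1k}\ln(3n)\rceil$ independent trials. With probability at least $2/3$, every vertex is padded in some trial. With probability at least $1/2$, the total size is at most twice its expectation. Fix an outcome with both properties, and record for each vertex a trial in which it is padded.

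Given $u\neq v$, use the trial of $u$. Find the last letter $z$ of the longest common prefix of their strings, and report $T_z[u,v]$.

To see that this works, let $j$ be the least integer with $\delta_j\geq d(u,v)$. Then $-J<j\leq J$ and $r_j<4k\delta_j<8k\cdot d(u,v)$. For $i\geq j$, both $B(u,r_i)$ and $B(v,r_i)$ contain $B(u,r_i-\delta_i)$ and are contained in $B(u,r_i+\delta_i)$. Since $u$ is padded, the earliest vertex of the outer ball lies in the inner ball. Therefore $c(u,r_i)=c(v,r_i)$ for all $i\geq j$. It follows that $z=c(u,r_i)=c(v,r_i)$ for some $i\leq j$. So $u,v\in V(T_z)$, and the reported path weighs at most $2r_j<16k\cdot d(u,v)$. All reported edges lie in the stored trees.
\end{proof}

\section{A Local Cover}\label{sec:Cover}

For a non-empty set $A\subseteq V$ and an integer $h\geq1$, we write
\[R(x)=d(x,A)\qquad\text{and}\qquad N(x)=B\left(x,\frac{R(x)}{8h}\right)~.\]
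Note that $|R(x)-R(y)|\leq d(x,y)$ for all $x,y\in V$.

\begin{lemma}\label{lemma:Cover}
For all integers $h\geq1$ and $2\leq b\leq n$, there are a non-empty set $A$ of at most $\lceil\frac nb\ln n\rceil$ vertices and a family of trees in $G$ with the following properties.
\begin{enumerate}
\item Each tree has at most $b$ vertices, and the sum of their sizes is at most $b^{\frac1h}n$.
\item Each $x\in V$ has a \textbf{home tree} $T(x)$ in the family, which contains $N(x)$ and has weighted diameter at most $2R(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $x$, fix a set of $b$ vertices nearest to $x$. A sample of $\lceil\frac nb\ln n\rceil$ independent uniform vertices misses this set with probability less than $1/n$. So some sample $A$ hits all $n$ sets, and then $|B(x,R(x)/2)|\leq b$ for every $x$.

Start with $U=V$, and repeat the following until $U$ is empty. Pick any $c\in U$, let $\delta=R(c)/2h$, and let $Z_i$ be the ball of radius $i\delta$ around $c$ in the induced graph $G[U]$. Since $|Z_0|=1$ and $|Z_h|\leq b$, some $i\in[0,h-1]$ satisfies $|Z_{i+1}|\leq b^{\frac1h}|Z_i|$. Add to the family a shortest-path tree of $G[Z_{i+1}]$ rooted at $c$, and delete $Z_i$ from $U$. The deleted sets are disjoint, which proves the first property.

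Given $x$, consider the first iteration that deletes a vertex $y\in N(x)$. Let $T(x)$ be its tree and $c$ its root. As $d(x,y)\leq R(x)/8$ and $d(c,y)\leq R(c)/2$,
\[\tfrac78R(x)\leq R(y)\leq\tfrac32R(c)~,\qquad\text{so}\qquad R(x)\leq2R(c)~.\]
At the start of this iteration $N(x)\subseteq U$. By going through $x$, every vertex of $N(x)$ is within distance $R(x)/4h\leq\delta$ of $y$ in $G[U]$. Since $y\in Z_i$, we get $N(x)\subseteq Z_{i+1}$. Finally, $T(x)$ has radius at most $R(c)/2$ and contains $x$. Hence $R(x)\geq R(c)/2$, and the diameter of $T(x)$ is at most $R(c)\leq2R(x)$.
\end{proof}

\section{A New Path-Reporting Distance Oracle}\label{sec:PRDO}

\subsection{The Route Graph}

Fix a non-empty set $A\subseteq V$ and a shortest-path forest rooted at $A$. The root $p(x)$ of the tree containing $x$ is the \textbf{pivot} of $x$, and the forest path from $x$ to $p(x)$ weighs $R(x)$. Let $\mathcal{T}$ be a family of trees in $G$ that includes the trees of this forest.

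\begin{definition}[Route Graph]
A \textbf{piece} is an edge of $G$ or a path $T[x,y]$ with $T\in\mathcal{T}$. A \textbf{$t$-route} is a concatenation of at most $t$ pieces. The \textbf{route graph} $G_t$ has vertex set $A$. Two distinct vertices are adjacent in $G_t$ if some $t$-route joins them, and their edge has the weight of the lightest such route.
\end{definition}

Every edge $(x,y)\in E$ gives a $3$-route from $p(x)$ to $p(y)$, so $G_t$ is connected for $t\geq3$.

\begin{fact}\label{fact:Expand}
Suppose that $\mathcal{T}$ is stored, and that $G_t$ has an interactive $\beta$-spanner with size $M$ and query time $q$. Then, with $O(tM)$ more words, we can report for any $a,a'\in A$ an $a-a'$ path in $G$ of weight at most $\beta\cdot d_{G_t}(a,a')$, with query time $O(q)$. Altogether, these paths use at most $tM$ edges outside the trees of $\mathcal{T}$.
\end{fact}

\begin{proof}
For each edge of the spanner, keep in a hash table the non-empty pieces of its route. A piece takes $O(1)$ words. To answer a query, obtain a path in $G_t$ and expand its edges. Each piece is reported in time proportional to its number of edges.
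\end{proof}

\begin{lemma}\label{lemma:Distortion}
Let $A$ be the set from Lemma \ref{lemma:Cover}, and let $\mathcal{T}$ consist of the trees from that lemma and the trees of the forest. Then for all distinct $u,v\in V$,
\[d_{G_4}(p(u),p(v))\leq4R(u)+38h\cdot d(u,v)~.\]
\end{lemma}

\begin{proof}
Fix a shortest $u-v$ path and set $x_0=u$. While $x_i\neq v$, let $x_{i+1}$ be the first vertex after $x_i$ on this path that lies outside $N(x_i)$, or $v$ if there is none. Let $d_i=d(x_i,x_{i+1})$, so that $\sum_id_i=d(u,v)$. The predecessor $y_i$ of $x_{i+1}$ on the path lies in $N(x_i)$. Consider the $4$-route
\[p(x_i)\xrightarrow{\ \text{forest}\ }x_i\xrightarrow{\ T(x_i)\ }y_i\xrightarrow{\ \text{edge}\ }x_{i+1}\xrightarrow{\ \text{forest}\ }p(x_{i+1})~.\]
Its weight is at most $R(x_i)+2R(x_i)+d_i+R(x_{i+1})\leq4R(x_i)+2d_i$.

In every step except possibly the last, $x_{i+1}\notin N(x_i)$, and so $R(x_i)<8h\cdot d_i$. In the last step, $R(x_i)\leq R(u)+d(u,v)$. Thus the routes weigh at most $4R(u)+(32h+6)d(u,v)$ in total.
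\end{proof}

\subsection{Linear-size Interactive Spanner}

The next lemma reduces the problem to graphs of polylogarithmic size.

\begin{lemma}\label{lemma:Reduction}
Let $n$ be larger than a suitable constant, let $h\geq1$ be an integer, and put
\[b=\lceil\log^4n\rceil~,\qquad\lambda=\left\lceil\frac{\log n}{\log\log n}\right\rceil~.\]
Suppose that every graph on $n'\leq b$ vertices has an interactive $\alpha$-spanner with size $O(n')$ and query time $O(1)$. Then every $n$-vertex graph has an interactive $O(h(\alpha+\lambda))$-spanner with size $O(b^{\frac1h}n)$ and query time $O(1)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lemma:Cover} with $b$ and $h$, and let $\mathcal{T}$ be as in Lemma \ref{lemma:Distortion}. The oracle stores the following.
\begin{enumerate}
\item The trees of $\mathcal{T}$, and the pivot and the home tree of every vertex.
\item For each tree $T$ from Lemma \ref{lemma:Cover}, the assumed interactive $\alpha$-spanner of $G[V(T)]$.
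\item The interactive $16\lambda$-spanner of $G_4$ from Lemma \ref{lemma:Basic}, with its routes as in Fact \ref{fact:Expand}.
\end{enumerate}
The first two items have size $O(b^{\frac1h}n)$. Since $|A|=O(n/\log^3n)$ and $|A|^{\frac1\lambda}\leq\log n$, the third has size $O(|A|^{1+\frac1\lambda}\log^2n)=O(n)$. The same bounds hold for the number of edges of $G$ that these items can report.

Given distinct $u,v$, test whether $v$ belongs to $T(u)$. If it does, query the spanner of $G[V(T(u))]$. When $v\in N(u)$, this graph contains a shortest $u-v$ path of $G$. Otherwise $R(u)<8h\cdot d(u,v)$, and $T(u)$ joins $u$ to $v$ with weight at most $2R(u)<16h\cdot d(u,v)$. In both cases the stretch is at most $16h\alpha$.

If $v$ does not belong to $T(u)$, then $v\notin N(u)$, so again $R(u)<8h\cdot d(u,v)$. Report the forest path from $u$ to $p(u)$, the path from $p(u)$ to $p(v)$ given by item 3, and the forest path from $p(v)$ to $v$. By Lemma \ref{lemma:Distortion}, the total weight is at most
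\[R(u)+16\lambda\big(4R(u)+38h\cdot d(u,v)\big)+\big(R(u)+d(u,v)\big)=O(h\lambda)\cdot d(u,v)~.\]
Either way, the query time is $O(1)$.
\end{proof}

\begin{theorem}\label{thm:Main}
For every undirected weighted $n$-vertex graph and every integer $k\in[1,\log n]$, there is an interactive spanner with stretch $O(k)$, size $O(n^{1+\frac1k})$ and query time $O(1)$.
\end{theorem}

\begin{proof}
Graphs of bounded size are handled by Fact \ref{fact:MST} throughout. If $k\leq\frac{\log n}{3\log\log n}$, then $\log^2n\leq n^{\frac{2}{3k}}$, and Lemma \ref{lemma:Basic} with parameter $3k$ suffices. So assume that $k$ is larger. Then $\lambda=O(k)$, and we apply Lemma \ref{lemma:Reduction} twice.

First take $\alpha=b$, as Fact \ref{fact:MST} allows, and $h=\lceil\log b\rceil$. This shows that for every $n$, every $n$-vertex graph has an interactive $O(\log^5n)$-spanner with size $O(n)$ and query time $O(1)$.

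Using this result for the graphs with at most $b$ vertices, we may now take $\alpha=O(\log^5b)=O(\lambda)$. Choose $h=\left\lceil\frac{k\log b}{\log n}\right\rceil$. The size is $O(b^{\frac1h}n)=O(n^{1+\frac1k})$, the stretch is $O(h\lambda)=O(k+\lambda)=O(k)$, and the query time is $O(1)$.
\end{proof}

\begin{thebibliography}{ENW16}
\small

\bibitem[ABN15]{ABN15} I.~Abraham, Y.~Bartal and O.~Neiman. Local embeddings of metric spaces. \textit{Algorithmica} 72(2), 2015.

\bibitem[ASZ20]{ASZ20} A.~Andoni, C.~Stein and P.~Zhong. Parallel approximate undirected shortest paths via low hop emulators. \textit{STOC}, 2020. arXiv:1911.01956.

\bibitem[Awe85]{A85} B.~Awerbuch. Complexity of network synchronization. \textit{J. ACM} 32(4), 1985.

\bibitem[AP90]{AP90} B.~Awerbuch and D.~Peleg. Sparse partitions. \textit{FOCS}, 1990.

\bibitem[BGS17]{BGS17} G.~Blelloch, Y.~Gu and Y.~Sun. Efficient construction of probabilistic tree embeddings. \textit{ICALP}, 2017. arXiv:1605.04651.

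\bibitem[CKR04]{CKR04} G.~Calinescu, H.~Karloff and Y.~Rabani. Approximation algorithms for the 0-extension problem. \textit{SIAM J. Comput.} 34(2), 2004.

\bibitem[Che15]{C15} S.~Chechik. Approximate distance oracles with improved bounds. \textit{STOC}, 2015.

\bibitem[CL26]{CL26} S.~Chechik and G.~Lifshitz. Tree covers for directed graphs: distance oracles, routing schemes and spanners. arXiv:2611.04731, 2026.

\bibitem[CZ24]{CZ24} S.~Chechik and T.~Zhang. Path-reporting distance oracles with logarithmic stretch and linear size. \textit{ICALP}, 2024.

\bibitem[Coh97]{C97} E.~Cohen. Size-estimation framework with applications to transitive closure and reachability. \textit{J. Comput. Syst. Sci.} 55(3), 1997.

\bibitem[ENW16]{ENW16} M.~Elkin, O.~Neiman and C.~Wulff-Nilsen. Space-efficient path-reporting approximate distance oracles. \textit{Theor. Comput. Sci.} 651, 2016.

\bibitem[EP16]{EP16} M.~Elkin and S.~Pettie. A linear-size logarithmic stretch path-reporting distance oracle for general graphs. \textit{ACM Trans. Algorithms} 12(4), 2016.

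\bibitem[ES23]{ES23} M.~Elkin and I.~Shabat. Path-reporting distance oracles with logarithmic stretch and size $O(n\log\log n)$. \textit{FOCS}, 2023. Theorem numbers refer to the full version, arXiv:2304.04445.

\bibitem[ES26]{ES26} M.~Elkin and I.~Shabat. Near-optimal almost-Ramsey spanning tree covers, via layered clusterings. arXiv:2612.01837, 2026.

\bibitem[FRT04]{FRT04} J.~Fakcharoenphol, S.~Rao and K.~Talwar. A tight bound on approximating arbitrary metrics by tree metrics. \textit{J. Comput. Syst. Sci.} 69(3), 2004.

\bibitem[FKS84]{FKS84} M.~Fredman, J.~Koml\'os and E.~Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \textit{J. ACM} 31(3), 1984.

\bibitem[HT84]{HT84} D.~Harel and R.~Tarjan. Fast algorithms for finding nearest common ancestors. \textit{SIAM J. Comput.} 13(2), 1984.

\bibitem[MN06]{MN06} M.~Mendel and A.~Naor. Ramsey partitions and proximity data structures. \textit{FOCS}, 2006.

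\bibitem[NS24]{NS24} O.~Neiman and I.~Shabat. Path-reporting distance oracles with linear size. \textit{SWAT}, 2024. arXiv:2405.14254.

\bibitem[TZ01]{TZ01} M.~Thorup and U.~Zwick. Approximate distance oracles. \textit{STOC}, 2001; \textit{J. ACM} 52(1), 2005.

\bibitem[WN13]{WN13} C.~Wulff-Nilsen. Approximate distance oracles with improved query time. \textit{SODA}, 2013.

\end{thebibliography}

\appendix

\section{Appendix A: Stretch $(4+\epsilon)k$}\label{sec:AppendixA}

\begin{theorem}\label{thm:Four}
For every undirected weighted $n$-vertex graph, every integer $k\in[2,\log n]$ and every $\epsilon\in[\log^{-1/3}n,1]$, there is an interactive spanner with stretch $(4+\epsilon)k$, query time $O(\log k)$ and size
\[O\left(\left\lceil\frac{k\log\log n}{\epsilon\log n}\right\rceil\cdot n^{1+\frac1k}\right)~.\]
\end{theorem}

For large $n$, this range includes the range $\epsilon\geq(\log\log n)^{-O(1)}$ of \cite[Theorem 5]{ES23}. For bounded $n$, the proof below works for every $\epsilon>0$.

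As in \cite{ES23}, we use the first $h$ levels of the Thorup--Zwick hierarchy, and search them by Wulff-Nilsen's largest-gap idea \cite{WN13}. The trees of these levels also define a route graph, which replaces the preserver. We need one more published result.

\begin{theorem}[\cite{TZ01,WN13}]\label{thm:TZ}
For every integer $\kappa\geq1$, every $n$-vertex graph has an interactive $(2\kappa-1)$-spanner with size $O(\kappa n^{1+\frac1\kappa})$ and query time $O(1+\log\kappa)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:Four}]
If $k\leq\frac{\log n}{2\log\log n}$, then $k\leq n^{\frac1{2k}}$, and Theorem \ref{thm:TZ} with $\kappa=2k$ suffices. It also suffices if $n$ is bounded. Otherwise, for a large constant $C$, put
\[g=\left\lceil\frac{k\log\log n}{\log n}\right\rceil~,\qquad t=\left\lceil\frac C\epsilon\right\rceil~,\qquad h=2tg=O\left(\frac{k\log\log n}{\epsilon\log n}\right)~.\]
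Since $th=O(\log^{2/3}n\cdot\log\log n)$ and $n$ is large, we have $h\leq k/t$.

\medskip\noindent\textbf{The trees.}
Let $A_0=V$. For $i<h$, obtain $A_{i+1}$ by keeping each vertex of $A_i$ independently with probability $n^{-\frac1k}$. Put $A=A_h$ and $R_i(x)=d(x,A_i)$. For each $i\leq h$, take a shortest-path forest rooted at $A_i$, and let $p_i(x)$ be the root of $x$ in it.

For $i<h$, the \textit{$i$-cluster} of $z\in A_i$ is $\{x\mid d(x,z)<R_{i+1}(x)\}$. If $x$ is in this cluster and $y$ is on a shortest $x-z$ path, then $d(y,z)<R_{i+1}(x)-d(x,y)\leq R_{i+1}(y)$. So each non-empty cluster is spanned by a tree of shortest paths to $z$. Let $\mathcal{T}$ consist of these trees and the trees of the forests.

Scanning $A_i$ by distance from $x$ until the first vertex of $A_{i+1}$ shows that $x$ lies in at most $n^{\frac1k}$ of the $i$-clusters in expectation. Also, $|A|$ is binomial with mean $n^{1-\frac hk}\geq\sqrt n$. By Markov's inequality, we can fix an outcome in which $\mathcal{T}$ has total size $O(hn^{1+\frac1k})$ and $1\leq|A|=O(n^{1-\frac hk})$.

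\medskip\noindent\textbf{Tests.}
For even $i<h$, \textit{test $i$} on a pair $(x,y)$ first checks whether $y$ is in the $i$-cluster of $p_i(x)$. If not, it checks whether $x$ is in the $(i+1)$-cluster of $p_{i+1}(y)$. It succeeds if either check does. When the first check fails,
\[R_{i+1}(y)\leq R_i(x)+d(x,y)\qquad\text{and so}\qquad d(x,p_{i+1}(y))\leq R_i(x)+2d(x,y)~.\]
Therefore:
\begin{itemize}
\item A successful test gives a $2$-route from $x$ to $y$ of weight at most $2R_i(x)+3d(x,y)$.
\item A failed test shows that the \textit{gap} $\Delta_i(x)=R_{i+2}(x)-R_i(x)$ is at most $2d(x,y)$.
\end{itemize}
For $x\neq y$, let $\ell(x,y)$ be the index of the first successful test, or $h$ if there is none. Put $\ell(x,x)=0$. For $\ell=\ell(x,y)$, summing the gaps gives $R_\ell(x)\leq\ell\cdot d(x,y)$. If $\ell<h$, there is thus a $2$-route from $x$ to $y$ of weight at most $(2\ell+3)d(x,y)$.

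\begin{claim}\label{claim:Sharp}
Let $D=d(u,v)>0$, and suppose that $\Delta_i(u)\leq2D$ for all even $i<h$. Then
\[d_{G_{14t}}(p_h(u),p_h(v))\leq\left(2h+\frac{4h}t+6\right)D~.\]
\end{claim}

\begin{proof}
Cut a shortest $u-v$ path into segments as follows. Set $x_0=u$. While $x_j\neq v$, let $x_{j+1}$ be the first vertex $y$ after $x_j$ such that $\ell(x_j,y)=h$, or $d(x_j,y)>D/t$, or $y=v$. Its predecessor $y_j$ satisfies $\ell(x_j,y_j)<h$ and $d(x_j,y_j)\leq D/t$. Let $i=\max_j\ell(x_j,y_j)$. Replace each segment by the $2$-route from $x_j$ to $y_j$ and the edge $(y_j,x_{j+1})$. The resulting path weighs at most $(2i+3)D$.

For an index $j$ that attains the maximum, $R_i(x_j)\leq hD/t$, and so $R_i(u)\leq(1+h/t)D$. By the assumption on the gaps, $R_h(u)\leq(h-i+1+h/t)D$. Also $R_h(v)\leq R_h(u)+D$. Extending the path at both ends through the forest gives a $p_h(u)-p_h(v)$ path of weight at most $(2h+2h/t+6)D$.

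It remains to make this path visit $A$ often. Call segment $j$ \textit{failed} if $\ell(x_j,x_{j+1})=h$. In that case $R_h(x_j)\leq h\cdot d(x_j,x_{j+1})$. Every other segment is longer than $D/t$ or is the last one, so there are at most $t$ of them. Group the segments into consecutive blocks of $2t$, with the last block possibly incomplete. A complete block has at least $t$ failed segments, and the shortest of these has at most a $1/t$ fraction of the block's length. At its first vertex $x_j$, insert a round trip to $p_h(x_j)$.

These trips weigh at most $2hD/t$ in total. They split the path into parts with endpoints in $A$. Each part consists of at most $4t$ replaced segments and two forest paths, so it has at most $12t+2\leq14t$ pieces.
\end{proof}

\noindent\textbf{The oracle.}
Store $\mathcal{T}$ and all the pivots. For each $u$ and each even $i<h$, store an even index $\mu_u(i)\leq i$ of a largest gap among $\Delta_0(u),\Delta_2(u),\dots,\Delta_i(u)$. Apply Theorem \ref{thm:TZ} to $G_{14t}$ with $\kappa=\left\lceil\frac k{h-g}\right\rceil\leq k$, and then apply Fact \ref{fact:Expand}. As
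\[|A|^{1+\frac1\kappa}=O(n^{1-\frac gk})=O(n/\log n)~,\]
this last step adds $O(tn)$ words and edges. The total size is $O(hn^{1+\frac1k})$, as required.

Consider a query $(u,v)$ with $D=d(u,v)>0$, and run test $\mu_u(h-2)$ on it. Suppose first that the test succeeds. By binary search, find an even $i$ such that test $\mu_u(i)$ succeeds, and either $i=0$ or test $\mu_u(i-2)$ fails. The search only maintains a failing lower end and a succeeding upper end, so it needs no monotonicity. All gaps with index below $i$ are at most $2D$, and hence $R_{\mu_u(i)}(u)\leq R_i(u)\leq iD$. We report the route of the successful test, whose weight is at most $(2i+3)D\leq2hD\leq kD$.

If test $\mu_u(h-2)$ fails, then all the gaps of $u$ are at most $2D$. So $R_h(u)\leq hD$, and Claim \ref{claim:Sharp} applies. We report the forest path from $u$ to $p_h(u)$, the expanded path from $p_h(u)$ to $p_h(v)$, and the forest path to $v$. The stretch is at most
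\[2h+1+\left(\frac{2k}{h-g}+1\right)\left(2h+\frac{4h}t+6\right)=\left(4+O\left(\frac1t\right)\right)k~,\]
since $g=h/2t$ and $2t\leq h\leq k/t$. For large enough $C$, this is at most $(4+\epsilon/2)k$. The query time is $O(\log h+\log\kappa)=O(\log k)$.
\end{proof}

\end{document}
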